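# The Complete Set of Natural Quark Mass Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all natural quark mass matrices, meaning those whose masses and CKM elements are insensitive to small relative changes of their entries. Our conditions are necessary and sufficient for any number of generations, with or without Hermiticity. For three Hermitian generations we solve them in closed form. The solution is a one-parameter family of textures, with the pattern previously taken to be general at one end. At the other end, the Cabibbo angle can come entirely from the up sector with no fine-tuning of $m_u$.

---

Peccei and Wang [1] proposed that quark mass matrices should reproduce the observed hierarchies without fine-tuning. Expanding in the Cabibbo angle $\lambda$, Wang [2] obtained a texture presented as the general natural pattern for three Hermitian generations. In it, the up sector contributes at most $O(\lambda^2)$ to the Cabibbo angle. Marzocca and Romanino [3] later characterized matrices whose *masses* are stable under variation of single entries, and solved their conditions explicitly for up to three generations. Domcke and Romanino [4] extended this to neutrino mass splittings. Neither work characterizes stability of the mixing matrix.

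In this note we treat masses and mixing together, without expanding the diagonalizing matrices. We first state our inputs and criterion, and then derive the general natural pattern for $n$ generations. As applications, we obtain a closed-form test for arbitrary complex $3\times3$ matrices, list all natural Hermitian patterns, and fit the present data with a pattern missing from Ref. [2].

## 1. Inputs and the Naturalness Criterion

Let $M_u,M_d$ be $n\times n$ matrices whose rows label the left-handed doublets. Their left singular vectors are the columns of $U$ and $D$, and $V=U^\dagger D$. As usual, the matrices depend on a parameter $\lambda\to0$. We write $X\lesssim Y$ if $X/Y$ is bounded uniformly in $\lambda$, and $X\asymp Y$ if also $Y\lesssim X$. We assume that no $V_{ij}$ vanishes, and that in each sector $m_1>0$ and $m_{k+1}\ge(1+g)m_k$ for a fixed $g>0$.

An *$\epsilon$-variation* replaces all entries simultaneously by

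$$M'_{ab}=M_{ab}(1+\delta_{ab}),\qquad |\delta_{ab}|\le\epsilon,$$

independently in the two sectors. In the *general class* $\delta$ is complex. In the *Hermitian class* both $M$ and $\delta$ are Hermitian. Primes refer to varied matrices, and $\sup$ is taken over variations.

**Definition.** The pair $(M_u,M_d)$ is *natural* if, for some fixed $\epsilon>0$, all $\epsilon$-variations satisfy $m'_k\lesssim m_k$ and $|V'_{ij}|\lesssim|V_{ij}|$.

Thus no small observable owes its smallness to a cancellation.

For the three-generation applications, put $s_1=|V_{us}|$, $s_2=|V_{cb}|$ and $s_3=|V_{ub}|$. Let $\rho$ be the largest ratio $m_k/m_{k+1}$ in either sector. We shall use

$$s_1,s_2,\rho\to0,\qquad \rho s_1s_2\lesssim s_3\lesssim s_1s_2\asymp|V_{td}|, \tag{1}$$

$$\frac{m_c}{m_t}\asymp s_2^2\lesssim\frac{m_s}{m_b},\qquad \frac{m_u}{m_c}\lesssim\frac{m_d}{m_s}\asymp s_1^2. \tag{2}$$

These describe the data in Table 1. They hold for the power counting of Ref. [2], and also if $s_3$ is counted as $\lambda^3$.

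| | $m_u/m_t$ | $m_c/m_t$ | $m_d/m_b$ | $m_s/m_b$ | $s_1$ | $s_2$ | $s_3$ |
|---|---|---|---|---|---|---|---|
| Order in [2] | $\lambda^7$ | $\lambda^4$ | $\lambda^4$ | $\lambda^2$ | $\lambda$ | $\lambda^2$ | $\lambda^4$ |
| Value | $7.31\times10^{-6}$ | $3.685\times10^{-3}$ | $9.40\times10^{-4}$ | $0.01872$ | $0.225$ | $0.0418$ | $0.00373$ |

*Table 1: Mass ratios at $M_Z$ [5] and rounded CKM inputs [6]. The CKM phase is taken as $1.147$ rad.*

## 2. The General Texture Pattern of Natural Quark Mass Matrices

### (i) *Variations of Masses and Eigenvectors*

To treat both classes at once, define the $N\times N$ Hermitian matrix

$$H=M\quad(\text{Hermitian class}),\qquad H=\begin{pmatrix}0&M\\ M^\dagger&0\end{pmatrix}\quad(\text{general class}).$$

Variations of $M$ are exactly the Hermitian variations of $H$. For $k\le n$, let $\mu_k$ be the eigenvalue of modulus $m_k$. In the general class we take $\mu_k=m_k$ and $\mu_{n+k}=-m_k$. The first $n$ components of the unit eigenvector $v$ of $\mu_k$ form the $k$-th column of $U$ (or $D$), up to a factor $\sqrt2$ in the general class. Choose a *pivot* $p=p(k)\le n$ with $|v_p|\gtrsim1$.

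Define

$$B_k=|H|+m_k\mathbf 1,\qquad \Pi_k=\prod_{l=1}^N\max(|\mu_l|,m_k),\qquad T_{ak}=\frac{m_k\operatorname{per}B_k^{(p,a)}}{\Pi_k}. \tag{3}$$

Here $|H|$ is the matrix of moduli, "per" is the permanent, and $(p,a)$ deletes row $p$ and column $a$. The separation of the masses gives

$$\operatorname{adj}(H-\mu_k)=\kappa_k\,vv^\dagger,\qquad \kappa_k=\prod_{l\ne k}(\mu_l-\mu_k),\qquad |\kappa_k|\asymp\Pi_k/m_k. \tag{4}$$

We first need a way to detect cancellations. A similar passage to polynomial coefficients is used in Ref. [4].

**Lemma 1.** *Let $F$ be a polynomial of bounded degree in real variables $\eta_a$ and the entries of a Hermitian matrix $\delta$, with $\delta_{ab}$ and $\delta_{ba}$ counted as distinct symbols. For fixed $\epsilon$, each coefficient of $F$ is $\lesssim\sup|F|$ over $|\delta_{ab}|,|\eta_a|\le\epsilon$.*

*Proof.* A polynomial vanishing on this set is zero. The supremum is therefore a norm on a finite-dimensional space, where all norms are equivalent. ∎

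In particular, take a minor of $H'-\mu_k\operatorname{diag}(1+\eta_a)$. Its top-degree monomials are all distinct, and the moduli of their coefficients sum to the corresponding subpermanent of $B_k$. That subpermanent is thus $\lesssim$ the supremum of the modulus of the minor.

**Lemma 2.** *For one matrix $M$, the following are equivalent:*

*(a) $m_k'\lesssim m_k$ for all $k$ and all $\epsilon$-variations, for some fixed $\epsilon$.*

*(b) Any $r$ entries in distinct rows and columns satisfy*

$$|M_{a_1b_1}\cdots M_{a_rb_r}|\lesssim m_nm_{n-1}\cdots m_{n-r+1}. \tag{5}$$

*(c) $\operatorname{per}B_k\lesssim\Pi_k$ for all $k$.*

*(d) $\mu_k'=\mu_k[1+O(\epsilon)]$ for all $k$ and all sufficiently small $\epsilon$.*

*Proof.* (a)⇒(b). An $r\times r$ minor of $M'$ is bounded by the product of the $r$ largest singular values of $M'$. Apply Lemma 1.

(b)⇒(c). Each term of $\operatorname{per}B_k$ is $m_k^{N-r}$ times $r$ entries of $|H|$ in distinct rows and columns. Apply Eq. (5), separately to each block in the general class.

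(c)⇒(d). For $|z|\le2m_k$, expansion in monomials gives

$$|\det(H'-z)-\det(H-z)|\lesssim\epsilon\operatorname{per}B_k\lesssim\epsilon\Pi_k .$$

At $z=\mu_k(1\pm K\epsilon)$, with $K\epsilon$ small, the two values of $\det(H-z)$ have opposite signs and modulus $\asymp K\epsilon\Pi_k$. For a large fixed $K$, $H'$ therefore has an eigenvalue between these points. The intervals are disjoint. Together with their mirror images in the general class, they account for all $N$ eigenvalues.

(d)⇒(a) is immediate. ∎

**Lemma 3.** *Suppose Eq. (5) holds and $\epsilon$ is sufficiently small. Choose phases with $v_p,v'_p>0$. Then*

$$|v'_a-v_a|\lesssim\epsilon\,T_{ak},\qquad\text{and, at fixed }\epsilon,\quad \sup|v'_a|\asymp T_{ak}. \tag{6}$$

*Proof.* By Eq. (4), $\kappa_kv_av_p$ is, up to sign, the minor $(p,a)$ of $H-\mu_k$. Under a variation, $\kappa_k$ and each monomial of this minor change by a factor $1+O(\epsilon)$. Hence

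$$|v_av_p|\lesssim T_{ak},\qquad |v'_av'_p-v_av_p|\lesssim\epsilon T_{ak}.$$

Also $T_{pk}\lesssim1$, because $m_k\operatorname{per}B_k^{(p,p)}\le\operatorname{per}B_k$. Taking $a=p$ gives $v'_p=v_p[1+O(\epsilon)]$. The first claim and the upper bound in the second follow.

For the lower bound, take any $\epsilon'$-variation $H'$, where $\epsilon'$ is a small fixed multiple of $\epsilon$. Let $Z=\mu_k\operatorname{diag}(1+\eta_b)$, with arbitrary $|\eta_b|\le\epsilon'$ for $b\ne p$. Then $\det(H'-Z)$ is a real affine function of $\eta_p$. Its value at $\eta_p=0$ is $O(\epsilon'\Pi_k)$, and its slope is

$$-\mu_k\kappa_kv_p^2+O(\epsilon'\Pi_k),$$

which has modulus $\asymp\Pi_k$. The determinant therefore vanishes at some $\eta_p=O(\epsilon')$.

Put $S=\operatorname{diag}(1+\eta_b)^{-1/2}$ and $H''=SH'S$. This is an $\epsilon$-variation of $H$. Since $H''-\mu_k=S(H'-Z)S$ is singular, $\mu_k$ is the $k$-th eigenvalue of $H''$. Applying Eq. (4) to $H''$ gives

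$$\bigl|\det(H'-Z)^{(p,a)}\bigr|\lesssim(\Pi_k/m_k)\sup|v'_a| .$$

The minor on the left does not contain $\eta_p$, so all its variables are free. Lemma 1 now gives $T_{ak}\lesssim\sup|v'_a|$. ∎

### (ii) *The Texture Pattern*

We can now state our main result.

**Theorem 1.** *For any $n$, and in either class, the following are equivalent.*

*(A) The pair $(M_u,M_d)$ is natural.*

*(B) For all sufficiently small $\epsilon$, and suitable phases of the mass eigenstates,*

$$m'_k=m_k[1+O(\epsilon)],\qquad V'_{ij}=V_{ij}[1+O(\epsilon)].$$

*(C) Both matrices obey Eq. (5), and*

$$\sum_{a\le n}T^u_{ai}T^d_{aj}\lesssim|V_{ij}|\quad\text{for all }i,j. \tag{7}$$

*(D) In each sector and for each $k\le n$, there are positive $N$-component vectors $x^{(k)},y^{(k)}$, with $x^{(k)}_{p(k)}=1$, such that*

$$\boxed{\;|H_{ab}|\lesssim\min_k\frac{y^{(k)}_a}{x^{(k)}_b}\;} \tag{8}$$

*and*

$$m_kx_a^{(k)}\lesssim y_a^{(k)},\qquad \prod_a\frac{y_a^{(k)}}{x_a^{(k)}}\lesssim\Pi_k,\qquad \sum_{a\le n}x_a^{u(i)}x_a^{d(j)}\lesssim|V_{ij}|. \tag{9}$$

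Equation (8) is the general natural texture. It is the intersection of $n$ factorized patterns of Froggatt–Nielsen type [7], one for each mass scale. Statement (B) shows that the CP phases are then stable as well.

*Proof.* (A)⇒(C). Lemma 2 gives Eq. (5). Take independent $\epsilon/3$-variations of the two matrices. Then conjugate $H'_u$ by the diagonal matrix with $e^{i\epsilon/3}$ in position $a$ and $1$ elsewhere. The result is still an $\epsilon$-variation, and $V'_{ij}$ changes by

$$(e^{-i\epsilon/3}-1)\,U'^*_{ai}D'_{aj}.$$

Both the old and new values are $O(|V_{ij}|)$, so $|U'_{ai}||D'_{aj}|\lesssim|V_{ij}|$. Taking the two suprema and using Lemma 3 gives Eq. (7).

(C)⇒(B) follows from Lemmas 2 and 3, and (B)⇒(A) is immediate.

(D)⇒(C). Drop the index $k$. Since $B_{ab}\lesssim y_a/x_b$,

$$\operatorname{per}B\lesssim\Pi,\qquad \operatorname{per}B^{(p,a)}\lesssim\Pi\,x_a/y_p\lesssim\Pi\,x_a/m_k.$$

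The first bound gives Eq. (5) by Lemma 2. The second gives $T_{ak}\lesssim x_a$, and hence Eq. (7).

(C)⇒(D). We use the dual variables of the assignment problem, which were applied to eigenvalue asymptotics by Akian, Bapat and Gaubert [8]. Add to every entry of $B$ a positive number so small that Lemma 2(c) and Eq. (7) remain valid.

Let $\pi$ maximize $W=\prod_{i\ne p}B_{i\pi(i)}$ among permutations of the indices other than $p$. By Eq. (4),

$$W\gtrsim\operatorname{per}B^{(p,p)}\gtrsim\Pi/m_k.$$

For each $i\neq p$ and each $b$, draw an arc from $\pi(i)$ to $b$ with weight $B_{ib}/B_{i\pi(i)}$. Multiply weights along paths. Every cycle has weight at most $1$, since otherwise reassigning its rows would increase $W$. Let $x_a$ be the largest weight of a path from $a$ to $p$, with $x_p=1$, and set

$$y_i=B_{i\pi(i)}x_{\pi(i)}\quad(i\ne p),\qquad y_p=\max_aB_{pa}x_a.$$

Maximality of the paths gives $B_{ab}\le y_a/x_b$ for all $a,b$. This is Eq. (8) together with the first condition in Eq. (9).

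Reassigning rows along a best simple path from $a$ to $p$ shows that $Wx_a$ is a term of $\operatorname{per}B^{(p,a)}$. Hence $x_a\lesssim T_{ak}$, which gives the third condition. It also follows that

$$\prod_a y_a/x_a=Wy_p\le\operatorname{per}B\lesssim\Pi ,$$

which is the second. ∎

**Corollary 1.** *A Hermitian pair is natural in the Hermitian class if and only if it is natural in the general class.*

*Proof.* Hermitian variations are a special case of general ones. Conversely, replace $x,y$ in (D) by $(x,x),(y,y)$ and note that $\Pi_k$ is squared. ∎

For two generations, naturalness bounds the squared rotation angle by $m_1/m_2$ [1]. For more generations, the corresponding bound is on a product.

**Corollary 2.** *If a Hermitian $M$ obeys Eq. (5) and all $|U_{aa}|\gtrsim1$, then*

$$\prod_{a>k}|U_{ak}|^2\lesssim\prod_{a>k}\frac{m_k}{m_a}. \tag{10}$$

*Proof.* The construction of $x,y$ for a single matrix needs only Eq. (5). Put $\sigma_a=y_a/x_a$. Then $\prod_a\sigma_a\gtrsim\operatorname{per}B_k\gtrsim\Pi_k$ and $\operatorname{per}B_k^{(a,a)}\lesssim\Pi_k/\sigma_a$. By Eq. (4), $|U_{ak}|^2\lesssim m_k/\sigma_a$.

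For $a\le k$, the spectral decomposition and Cramer's rule give

$$\frac{|U_{aa}|^2}{2m_k}\le\operatorname{Im}\,(M-im_k)^{-1}_{aa}\lesssim\frac1{\sigma_a},$$

so $\sigma_a\lesssim m_k$. Therefore $\prod_{a>k}\sigma_a\gtrsim\prod_{a>k}m_a$, and Eq. (10) follows. ∎

A large $|U_{21}|$ can thus be offset by a small $|U_{31}|$. This is the possibility missed in Refs. [1, 2].

## 3. Applications

### (i) *A Naturalness Test for Three Generations*

For an arbitrary complex $3\times3$ matrix, define

$$A=\frac{|M|}{m_3},\qquad C_{aj}=\frac{\operatorname{per}|M|^{(a,j)}}{m_2m_3},\qquad P=AA^T,\qquad Q=CC^T .$$

**Theorem 2.** *Assume Eq. (1). A pair is natural if and only if its rows have a common ordering with all $|U_{kk}|,|D_{kk}|\gtrsim1$ in which*

$$C_{aj}\lesssim1,\qquad \operatorname{per}|M|\lesssim m_1m_2m_3 \tag{11}$$

*hold in both sectors, and*

$$\begin{aligned}
Q^u_{12}+Q^d_{12}&\lesssim s_1, & P^u_{23}+P^d_{23}&\lesssim s_2,\\
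P^u_{13}+Q^d_{13}&\lesssim s_1s_2,\qquad & P^d_{13}+Q^u_{13}+Q^u_{12}P^d_{23}&\lesssim s_3 .
\end{aligned} \tag{12}$$

Equation (11) is the mass condition of Ref. [3]. Equation (12) completes it to include mixing.

*Proof.* By Corollary 1 we may use the general class. Equation (11) is Eq. (5) for $n=3$.

For a natural pair, $|U_{ai}||D_{aj}|\lesssim|V_{ij}|$. Since $|V_{ii}|\to1$, some row $a$ has $|U_{ai}||D_{ai}|\gtrsim1$. The other entries of that row of $U$ and $D$ must then tend to zero. After a common permutation, $|U|,|D|\to\mathbf 1$.

We may therefore take $p(k)=k$ in both directions of the proof. Then $T_{kk}\asymp1$ and all $T_{ak}\lesssim1$.

Apply Lemma 1 to $M'M'^\dagger$ and to its adjugate, whose entries are sums of products of cofactors of $M'$. This gives

$$P_{ab}\asymp m_3^{-2}\sup|(M'M'^\dagger)_{ab}|,\qquad Q_{ab}\asymp m_1^2\sup|(M'M'^\dagger)^{-1}_{ab}| .$$

For $a\ne b$, unitarity gives the exact identities

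$$\begin{aligned}
(MM^\dagger)_{ab}&=(m_3^2-m_2^2)U_{a3}U^*_{b3}-(m_2^2-m_1^2)U_{a1}U^*_{b1},\\
(MM^\dagger)^{-1}_{ab}&=(m_1^{-2}-m_2^{-2})U_{a1}U^*_{b1}-(m_2^{-2}-m_3^{-2})U_{a3}U^*_{b3}.
\end{aligned}$$

Apply these to the varied matrices and use Lemma 3. In each of the pairs

$$(P_{23},T_{23}),\quad(P_{13},T_{13}),\quad(Q_{12},T_{21}),\quad(Q_{13},T_{31}),$$

either member is $\lesssim$ the other plus $\rho^2(T_{13}+T_{31})$.

Since $\rho\to0$, it follows that $T_{13}+T_{31}\asymp P_{13}+Q_{13}$. Either of Eqs. (7) and (12) makes this $\lesssim s_1s_2$, so the error terms are $\lesssim s_3$. Hence Eq. (12) is equivalent to the same inequalities with $P$ and $Q$ replaced by their partners $T$.

Unitarity gives $|V_{cd}|\asymp s_1$ and $|V_{ts}|\asymp s_2$, so each of those inequalities is contained in Eq. (7). Conversely, they imply all of Eq. (7), because orthogonality of the columns gives

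$$T_{12}\lesssim T_{21}+T_{31},\qquad T_{32}\lesssim T_{23}+T_{13}. \qquad ∎$$

### (ii) *All Natural Hermitian Patterns*

Define

$$\theta_0=\min\left(\frac{s_3}{s_2},\sqrt{\frac{m_u}{m_c}}\right),\qquad \omega=\min\left(\frac{s_3}{\theta s_2},\frac{m_u}{\theta^2m_c}\right).$$

For $\theta\ge\theta_0$, one has $(\theta_0/\theta)^2\le\omega\le\theta_0/\theta$.

**Theorem 3.** *Assume Eqs. (1) and (2). A Hermitian pair is natural if and only if, after a common permutation of generations, there is a $\theta$ with $\theta_0\le\theta\lesssim s_1$ such that*

$$\frac{|M_u|}{m_t}\lesssim\begin{pmatrix}m_u/m_t&\omega\theta s_2^2&\theta s_2\\ \cdot&\omega s_2^2&s_2\\ \cdot&\cdot&1\end{pmatrix},\qquad
\frac{|M_d|}{m_b}\lesssim\begin{pmatrix}m_d/m_b&s_1m_s/m_b&s_3\\ \cdot&m_s/m_b&\min(s_2,s_3/\theta)\\ \cdot&\cdot&1\end{pmatrix}. \tag{13}$$

Dots denote entries fixed by Hermiticity.

*Proof.* Set $m_t=m_b=1$.

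*Necessity.* As $|U|,|D|\to\mathbf 1$, we have $|M_{33}|\asymp1$ and $|(M^{-1})_{11}|\asymp1/m_1$. Thus $A_{33}\asymp C_{11}\asymp1$, which gives $P_{a3}\gtrsim A_{a3}$ and $Q_{1a}\gtrsim C_{1a}$.

Equations (11) and (12) then give every bound on $M_d$ except $A^d_{23}\lesssim s_3/\theta$. For the up sector, whose superscript we omit, they give $A_{11}\lesssim m_u$, $A_{23}\lesssim s_2$, $A_{13}\lesssim s_1s_2$, and

$$A_{12}^2+A_{13}^2A_{22}+A_{12}A_{13}A_{23}\lesssim m_us_2^2, \tag{14}$$

$$A_{12}A_{23}+A_{13}A_{22}+(A_{12}+A_{13}A_{23})A^d_{23}\lesssim s_3s_2^2 . \tag{15}$$

We also have

$$A_{22}+A_{23}^2\asymp s_2^2,\qquad A_{23}+A^d_{23}\asymp s_2 . \tag{16}$$

The first relation is $C_{11}\asymp1$. For the second, the proof of Theorem 2 gives $s_2\lesssim P^u_{23}+P^d_{23}+s_1s_2$, while $P_{23}\lesssim A_{23}+s_1s_2$ in each sector.

Equations (14)–(16) imply $A_{12}\lesssim\theta_0s_2^2$. Put $\theta=\max(\theta_0,A_{13}/s_2)$ and fix a large constant $K$.

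If $\theta\le K\theta_0$, then $\omega\asymp1$ and $s_3/\theta\gtrsim s_2$, so Eq. (13) already holds.

Otherwise $A_{13}=\theta s_2$, and Eqs. (14) and (15) give $A_{22}\lesssim\omega s_2^2\le s_2^2/K$. Equation (16) then forces $A_{23}\asymp s_2$. Substituting this into Eqs. (14) and (15) gives $A_{12}\lesssim\omega\theta s_2^2$ and $A^d_{23}\lesssim s_3/\theta$.

*Sufficiency.* Equation (13) gives

$$C^u\lesssim\begin{pmatrix}1&\theta&\omega\theta s_2\\ \cdot&s_1^2&m_u/s_2\\ \cdot&\cdot&m_u\end{pmatrix},\qquad
C^d\lesssim\begin{pmatrix}1&s_1&s_1s_2\\ \cdot&s_1^2&s_1^2s_2\\ \cdot&\cdot&m_d\end{pmatrix},$$

where $m_u/s_2\lesssim\rho s_2$. All entries of $A$ except $A_{33}$, and all entries of $C$ except $C_{11}$, tend to zero. The dominant eigenvectors of $M$ and $\operatorname{adj}M$ therefore approach the third and first coordinate axes. Hence $|U|,|D|\to\mathbf 1$.

Expanding along the first row gives $\operatorname{per}|M|=m_2\sum_jA_{1j}C_{1j}\lesssim m_1m_2$ in both sectors. Multiplying out the matrices gives

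$$\begin{aligned}
&Q^u_{12}\lesssim\theta,&&Q^u_{13}\lesssim s_3,&&P^u_{13}\lesssim\theta s_2,&&P^u_{23}\lesssim s_2,\\
&Q^d_{12}\lesssim s_1,&&Q^d_{13}\lesssim s_1s_2,&&P^d_{13}\lesssim s_3,&&P^d_{23}\lesssim\min(s_2,s_3/\theta).
\end{aligned}$$

These imply Eq. (12), so Theorem 2 applies. ∎

With the power counting of Ref. [2], put $\theta=\lambda^{2-t}$, so that $\omega\asymp\lambda^t$. The complete list of patterns becomes

$$\frac{|M_u|}{m_t}\lesssim\begin{pmatrix}\lambda^7&\lambda^6&\lambda^{4-t}\\ \cdot&\lambda^{4+t}&\lambda^2\\ \cdot&\cdot&1\end{pmatrix},\qquad
\frac{|M_d|}{m_b}\lesssim\begin{pmatrix}\lambda^4&\lambda^3&\lambda^4\\ \cdot&\lambda^2&\lambda^{2+t}\\ \cdot&\cdot&1\end{pmatrix},\qquad 0\le t\le1 . \tag{17}$$

The pattern of Ref. [2] is the member $t=0$. If only integer powers of $\lambda$ are admitted, there is one more, $t=1$.

To see that this second pattern is realized, let $u_{ab},d_{ab}$ be generic Hermitian coefficients multiplying the powers in Eq. (17) at $t=1$, with $u_{33}=d_{33}=1$. Put $w=u_{13}/u_{23}$ and $f=d_{12}/d_{22}$. To leading order in each component, the eigenvalue equations give the $u$-quark eigenvector

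$$\Bigl(1,\;-w^*\lambda,\;-\frac{u_{12}^*-w^*u_{22}}{u_{23}}\,\lambda^4\Bigr).$$

Up to relative corrections $O(\lambda)$, the signed masses and the mixings are

$$\begin{aligned}
m_u/m_t&=\left[u_{11}-2\operatorname{Re}(u_{12}w^*)+|w|^2u_{22}\right]\lambda^7, & m_c/m_t&=-|u_{23}|^2\lambda^4,\\
m_d/m_b&=\left[d_{11}-|f|^2d_{22}\right]\lambda^4, & m_s/m_b&=d_{22}\lambda^2,\\
V_{us}&=(f-w)\lambda, & V_{cb}&=-u_{23}\lambda^2,\\
V_{ub}&=\left[d_{13}-wd_{23}-(u_{12}-wu_{22})/u_{23}^*\right]\lambda^4, & V_{td}&=-u_{23}^*(f-w)^*\lambda^3 .
\end{aligned}$$

Every observable has the required order, and the pair is natural by Theorem 3. The up sector contributes $O(\lambda)$ to the Cabibbo angle, and supplies all of its leading term if $d_{12}=0$. The pattern saturates Eq. (10). It also predicts $|V_{cb}|=\sqrt{|m_c|/m_t}+O(\lambda^3)$ without any texture zero.

No single natural pattern contains both $t=0$ and $t=1$. It would permit $|M_{13}|^2|M_{22}|\asymp\lambda^{10}m_t^3$ in the up sector, violating Eq. (5).

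Related structures have appeared before for a single matrix. Rašin [9] noted that a large $(1,3)$ entry induces a $(1,2)$ rotation when the upper $2\times2$ block vanishes. Marzocca and Romanino [3] found mass-stable matrices with $|M_{13}M_{31}|\gg m_1m_3$. Theorem 3 determines exactly when such a matrix belongs to a natural quark pair, and shows that there are no further Hermitian possibilities.

### (iii) *An Example with the Present Data*

Write $V=R_{23}(\theta_{23})R_{13}R_{12}$ in the standard parametrization [6]. Choose

$$U=R_{12}^T\,R_{23}(\chi)^T,\qquad \tan^2\chi=\frac{m_c+m_u}{m_t-m_u},\qquad D=UV .$$

Set $M_u=U\operatorname{diag}(m_u,-m_c,m_t)U^T$ and $M_d=D\operatorname{diag}(m_d,m_s,m_b)D^\dagger$. This pair reproduces the masses and the CKM matrix exactly. With $h^2=(m_c+m_u)(m_t-m_u)$,

$$M_u=\begin{pmatrix}m_u&0&h\sin\theta_{12}\\ 0&m_u&-h\cos\theta_{12}\\ h\sin\theta_{12}&-h\cos\theta_{12}&m_t-m_c-m_u\end{pmatrix}.$$

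The inputs of Table 1 give $\theta_{23}-\chi\simeq-0.0189$, and hence

$$\frac{|M_u|}{m_t}\simeq\begin{pmatrix}7.3\times10^{-6}&0&0.0137\\ \cdot&7.3\times10^{-6}&0.0592\\ \cdot&\cdot&0.996\end{pmatrix},\qquad
\frac{|M_d|}{m_b}\simeq\begin{pmatrix}9.8\times10^{-4}&1.2\times10^{-4}&0.0066\\ \cdot&0.0190&0.0177\\ \cdot&\cdot&1.00\end{pmatrix}.$$

Here $|U_{21}|=0.225$, while $|D_{12}|<10^{-4}$.

In Eq. (11), the largest $C_{aj}$ is $1.03$. The ratio $\operatorname{per}|M|/(m_1m_2m_3)$ is $1.004$ in the up sector and $1.13$ in the down sector. In the four conditions of Eq. (12), the ratios of the left side to the right side are $1.0$, $1.8$, $2.2$ and $2.9$. By comparison, the two-generation argument of Ref. [1] would assign this up-sector rotation a tuning of $s_1^2m_c/m_u\simeq26$.

&nbsp;

These results apply at any scale, using the running masses and mixings at that scale. As in Refs. [3, 4], they treat the matrix entries as independent parameters, so correlations enforced by a non-Abelian symmetry lie outside their scope. Our criterion involves simultaneous finite variations, and we do not claim its equivalence to tests based only on first derivatives. The constants in Theorem 1 depend only on $n$, $g$ and the constants in the hypotheses (including $\epsilon$), and we have not optimized them.
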